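# Determining the coefficients of a stochastic parabolic equation from one realization of the Dirichlet-to-Neumann map. Application to semilinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniqueness in the Calderón problem for second order stochastic parabolic equations with random coefficients. One realization of the lateral Dirichlet-to-Neumann map determines the diffusivity within a conformal class of simple metrics, the transport noise, and the drift up to a gradient. If the divergence of the drift is known, it determines all the coefficients, including the potential and the multiplicative noise. No regularity in time is assumed, and the last two coefficients are only bounded and measurable. We also describe the gauge invariance of the problem, which is generated by Itô processes, and we recover the nonlinear terms of a semilinear equation. The proofs rest on a Carleman inequality, on short time intervals, whose weight is an approximate solution of a stochastic Hamilton–Jacobi equation.

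## 1. Introduction

Throughout, $\Omega$ is a smooth bounded domain of $\mathbb R^n$, $n\ge2$, such that $\mathbb R^n\setminus\overline\Omega$ is connected. We fix $T>0$ and write
$$\Gamma=\partial\Omega,\qquad Q=\Omega\times(0,T),\qquad \Sigma=\Gamma\times(0,T).$$
The processes $W^k$, $k\geq1$, are independent Brownian motions with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. A repeated index $k$ is summed, and sequences carry the $\ell^2$ norm. For processes, "a.e." refers to $dt\otimes d\mathbb P$.

We study the initial boundary value problem
$$
\begin{cases}du=Lu\,dt+N_ku\,dW^k&\text{in }Q,\\ u(\cdot,0)=0,\\ u|_\Sigma=f,\end{cases}\tag{1.1}
$$
where
$$
\begin{aligned}
Lu&=Pu+b_k\sigma_k\cdot\nabla u+au,\qquad N_ku=\sigma_k\cdot\nabla u+b_ku,\\
Pu&=\operatorname{div}(G\nabla u)+\tfrac12\sigma_k\cdot\nabla(\sigma_k\cdot\nabla u)+B\cdot\nabla u .
\end{aligned}
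$$
We call $m=(G,\sigma,B,a,b)$ a *medium* if its components are real predictable random fields on $\mathbb R^n\times(0,T)$, the matrix $G$ is symmetric, and
$$
G\ge c_0I,\qquad |\partial_x^\alpha G|+|\partial_x^\alpha\sigma|+|\partial_x^\alpha B|\le C_\alpha\quad(\alpha\in\mathbb N^n),\qquad |a|+|b|\le C_0,
$$
with positive deterministic constants.

Equation (1.1) describes a temperature or a concentration in a turbulent, reacting fluid. The matrix $G$ is the diffusivity. Up to sign, $B$ and $\sigma$ are the bounded and the white-in-time parts of the velocity, and $a$ and $b$ play the same roles for the reaction rate. The terms of $L$ containing $\sigma$ are Stratonovich corrections. For $G=I$ and $\sigma=0$ we obtain the usual stochastic heat equation
$$
du=(\Delta u+B\cdot\nabla u+au)\,dt+b_ku\,dW^k. \tag{1.2}
$$
The determination of $a$ and $b$ in such an equation is the inverse coefficient problem formulated by Lü and Wang in [LW, Section 1.2]. To our knowledge, uniqueness from boundary data has remained open for random coefficients depending on $(x,t)$, even for (1.2) with $B=0$.

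To define the measurements, write $L=\operatorname{div}(A\nabla\,\cdot\,)+\beta\cdot\nabla+a$, with
$$
A=G+\tfrac12\sigma_k\otimes\sigma_k,\qquad \beta=B+b_k\sigma_k-\tfrac12(\operatorname{div}\sigma_k)\sigma_k .
$$
The inputs are deterministic and belong to $\mathcal D=\{f\in C^\infty(\overline Q);\ f(\cdot,0)=0\}$. For $f\in\mathcal D$, let $u=u_f$ be the solution of (1.1). The Dirichlet-to-Neumann map, or DtN map, is given for $v\in C^\infty(\overline\Omega)$ by
$$
\begin{aligned}
\Lambda_mf(t,v)={}&\int_\Omega u(t)v\,dx+\int_0^t\!\!\int_\Omega\big(A\nabla u\cdot\nabla v-(\beta\cdot\nabla u+au)v\big)dx\,dt'\\
&-\int_0^t\!\!\int_\Omega vN_ku\,dx\,dW^k .
\end{aligned}\tag{1.3}
$$
This is the weak form of the conormal flux of $u$ through $\Gamma\times(0,t)$, tested against $v$. It depends only on $f|_\Sigma$ and $v|_\Gamma$.

A compact Riemannian manifold is *simple* if its boundary is strictly convex and any two points are joined by a unique geodesic, which depends smoothly on them. We compare two media $m$ and $\widetilde m$ under the following assumption.

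**(H)** We have $m=\widetilde m$ outside $\Omega$. There is a smooth bounded domain $\Omega_1\Supset\Omega$ such that the metrics $g(t)=G(\cdot,t)^{-1}$ and $\widetilde g(t)=\widetilde G(\cdot,t)^{-1}$ are simple on $\overline\Omega_1$ a.e.

The second condition is automatic for (1.2), with $\Omega_1$ a ball. We say that $\Lambda_m=\Lambda_{\widetilde m}$ *up to* a stopping time $\tau\le T$ if, for each $f$ and $v$, the two processes (1.3) agree on $[0,\tau]$ almost surely.

**Theorem 1.1.** *Assume (H), and let $\Lambda_m=\Lambda_{\widetilde m}$ up to $\tau$. Then the following statements hold a.e. on $\{t<\tau\}$.*

*(i) The distances of $g(t)$ and $\widetilde g(t)$ coincide on $\partial\Omega_1\times\partial\Omega_1$.*

*(ii) If $\widetilde G$ is the product of $G$ and a scalar field, then*
$$
\widetilde G=G,\qquad \widetilde\sigma=\sigma,\qquad \widetilde B-B=2G\nabla\varphi,
$$
*where $\varphi(\cdot,t)\in C^\infty(\mathbb R^n)$ vanishes outside $\Omega$.*

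*(iii) If in addition $\operatorname{div}\widetilde B=\operatorname{div}B$, then $\widetilde m=m$.*

In particular, all five coefficients are determined when the diffusivity is scalar and the drift is divergence free.

Theorem 1.1 is a statement about single realizations. Indeed, let $\tau$ be the first time at which the two measurements differ, for $(f,v)$ in a countable dense family. The conclusions then hold for almost every sample at which the measurements agree on $[0,T]$, whatever happens at the other samples. The noise need not be observed. Media driven by independent noises are also covered, by letting them use disjoint sets of indices $k$.

Some condition on the drift is needed in (iii). If $d\varphi=\mu\,dt+\nu_k\,dW^k$, put $e_k=\sigma_k\cdot\nabla\varphi-\nu_k$ and
$$
m^\varphi=\Big(G,\ \sigma,\ B+2G\nabla\varphi,\ a+P\varphi+G\nabla\varphi\cdot\nabla\varphi-\mu+b_ke_k+\tfrac12|e|^2,\ b+e\Big). \tag{1.4}
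$$
We call $\varphi$ a *smooth Itô field* if $\varphi,\mu,\nu$ are predictable and each of their $x$-derivatives, including that of order zero, is bounded by a deterministic constant. A *gauge* is a scalar smooth Itô field vanishing outside $\Omega$.

**Theorem 1.2.** *Assume (H). Suppose that $\widetilde G$ is the product of $G$ and a scalar field, and that $G^{-1}(\widetilde B-B)$ is a smooth Itô field. Then $\Lambda_m=\Lambda_{\widetilde m}$ up to $T$ if and only if $\widetilde m=m^\varphi$ a.e. for some gauge $\varphi$.*

Thus the multiplicative noise can be altered invisibly at the price of a random gradient drift, whereas the transport noise cannot. We do not know whether the Itô assumption in Theorem 1.2 can be dropped in general. We also do not treat non-simple metrics, nor the recovery of the jets of $G,\sigma,B$ on $\Gamma$, which (H) takes to be equal.

For deterministic equations, Isakov [I] obtained uniqueness for a time-dependent potential from data that include the final state. Choulli and Kian [CK] proved logarithmic stability from partial lateral data, and Caro and Kian [CaK] treated bounded convection terms. For partial data and known non-Euclidean metrics we refer to [MPV, LP, Bu]. The closest result on principal coefficients is due to Feizmohammadi [F]. He determined a smooth time-dependent conductivity and heat capacity, under a geometric condition that provides exponential solutions. In the smooth elliptic problem, geometric conditions were recently removed in [O, CFKU]. As far as we know, the recovery of a diffusivity that is merely measurable in time is new even for $\sigma=0$ and $b=0$.

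For stochastic parabolic equations, most results concern states and sources. We mention Lü [L], the monograph [LW], and the recent papers [LLQW, WL]. Feng, Li and Wang [FLW] recovered the square of a deterministic noise intensity, depending only on time, from statistics of the solution at an interior point. Cârstea [C] studied random elliptic equations. In that setting the deterministic theory applies to each sample, while finitely many moments of the DtN map need not determine even the mean potential.

The deterministic theory does not apply to the samples of (1.1). Removing $b$ by an exponential transformation requires derivatives of $b$ in $x$. Removing $\sigma$ by a stochastic flow produces an unknown anisotropic metric that is rough in time. Taking expectations does not give a closed equation either, since the coefficients are random.

We work on time intervals of length $O(\varepsilon)$, during which a weighted solution crosses $\Omega$ along a geodesic. The coefficients $G,\sigma,B,b,a$ affect the logarithm of the outgoing signal at the respective orders
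$$\varepsilon^{-1},\quad\varepsilon^{-1/2},\quad1,\quad\varepsilon^{1/2},\quad\varepsilon,$$
and we recover them in this order. Itô's isometry identifies the two noise coefficients, and integral geometry identifies the other three. No backward stochastic equation is needed.

For the heat operator, our weight is the point-source analogue of the exponential $e^{\rho\omega\cdot x+\rho^2t}$, $\rho=\varepsilon^{-1}$, in the Carleman inequality of [CK]. WKB expansions based on stochastic Hamilton–Jacobi equations are known for the direct problem; see Truman and Zhao [TZ] and Kolokoltsov [Ko]. The relation between short-time diffusion and distance goes back to Varadhan [V].

Section 2 deals with the direct problem and shows that the DtN map determines solutions outside $\Omega$. The weight and the Carleman inequality are the subject of Section 3. Section 4 provides solutions concentrated near a geodesic, which are used in Section 5 to prove Theorems 1.1 and 1.2. Section 6 treats semilinear equations. Two auxiliary lemmas are proved in the appendices.

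## 2. Variational solutions

We write $\mathbb L^2(Y)$ for the space of predictable processes with values in $Y$ that are square integrable for $dt\otimes d\mathbb P$.

Let $O$ be a smooth bounded domain and $s\in[0,T)$. Since $2A-\sigma_k\otimes\sigma_k=2G\ge2c_0I$, the variational theory of [KR] applies to
$$
du=(Lu+F)\,dt+(N_ku+F_k)\,dW^k,\qquad u(s)=u_0 .
$$
Suppose that $u_0$ is $\mathcal F_s$-measurable and square integrable with values in $L^2(O)$, that $F\in\mathbb L^2(H^{-1}(O))$, and that $(F_k)\in\mathbb L^2(L^2(O;\ell^2))$. Then there is a unique solution in $\mathbb L^2(H^1_0(O))$. It depends continuously on the data, its paths are continuous in $L^2(O)$, and Itô's formula holds for $\|u\|^2_{L^2(O)}$. Uniqueness and Itô's formula remain valid for a process that satisfies the integrated equation only for a.e. $t$ before a stopping time. In particular $u_f$ is well defined, with $u_f-f\in\mathbb L^2(H_0^1(\Omega))$.

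For a test field with $d\psi=\psi^0dt+\psi^kdW^k$, set
$$
\begin{aligned}
\mathcal R_m(u,\psi)(t)={}&\Big[\int_Ou\psi\,dx\Big]_s^t-\int_s^t\!\!\int_O(\psi N_ku+u\psi^k)\,dx\,dW^k\\
&+\int_s^t\!\!\int_O\big(A\nabla u\cdot\nabla\psi-(\beta\cdot\nabla u+au)\psi-u\psi^0-\psi^kN_ku\big)dx\,dt' .
\end{aligned}
$$
Let $u$ be a solution as above with $F=F_k=0$, or let $O=\Omega$, $s=0$ and $u=u_f$. Polarizing Itô's formula gives the product rule
$$
\mathcal R_m(u,\psi)=0 \tag{2.1}
$$
whenever $\psi$ vanishes on $\partial O$ and $\psi,\nabla\psi,\psi^0,(\psi^k)$ are bounded. Note also that $\Lambda_mf(\cdot,v)=\mathcal R_m(u_f,v)$.

**Lemma 2.1.** *Let $d\Phi=\mu\,dt+\nu_k\,dW^k$. Assume that, up to some stopping time, $\Phi$ is bounded in $C^2(\overline O)$ and $\mu,\nu$ are bounded. If $u$ is as in (2.1), then up to that time $e^{-\Phi}u$ solves the equation with coefficients $m^\Phi$. Moreover, $\Lambda_{m^\varphi}=\Lambda_m$ for every gauge $\varphi$.*

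*Proof.* Put $V=e^{-\Phi}u$ and $\psi=e^{-\Phi}v$, where $v\in C^\infty(\overline O)$ and $v\nabla\Phi=0$ on $\partial O$. Then $\psi^0=(\frac12|\nu|^2-\mu)\psi$ and $\psi^k=-\nu_k\psi$. After integrating the term $VA\nabla\Phi\cdot\nabla v$ by parts, $\mathcal R_m(u,\psi)$ becomes the same expression in $(V,v)$, built on the operators
$$
N_k^\Phi V=e^{-\Phi}N_ku-\nu_kV=\sigma_k\cdot\nabla V+(b_k+e_k)V
$$
and
$$
\begin{aligned}
L^\Phi V&=e^{-\Phi}(Lu-\nu_kN_ku)+\big(\tfrac12|\nu|^2-\mu\big)V\\
&=LV+(2G\nabla\Phi+e_k\sigma_k)\cdot\nabla V+\big(P\Phi+G\nabla\Phi\cdot\nabla\Phi-\mu+b_ke_k+\tfrac12|e|^2\big)V .
\end{aligned}
$$
Here $e_k=\sigma_k\cdot\nabla\Phi-\nu_k$. These are the operators of $m^\Phi$, so that
$$
\mathcal R_{m^\Phi}(V,v)=\mathcal R_m(u,e^{-\Phi}v).
$$
Taking $v\in C_0^\infty(O)$ and using (2.1) proves the first assertion.

If $\varphi$ is a gauge, then $\varphi$ and $\nabla\varphi$ vanish on $\Gamma$. Hence $e^{-\varphi}u_f$ is the solution of (1.1) for $m^\varphi$, and every $v\in C^\infty(\overline\Omega)$ is allowed above. Therefore
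$$
\Lambda_{m^\varphi}f(\cdot,v)-\Lambda_mf(\cdot,v)=\mathcal R_m\big(u_f,(e^{-\varphi}-1)v\big)=0. \qquad\square
$$

Our special solutions will have random traces on $\Sigma$, so we enlarge the class of inputs. Let $\mathcal K$ be the closed subspace of $L^2(0,T;H^1(\Omega))$ formed by the functions whose extension by zero to $t<0$ solves $\partial_th=\Delta h$. For a predictable $h\in L^2(\mathbb P;\mathcal K)$, set $u^h=h+w$, where $w\in\mathbb L^2(H_0^1(\Omega))$ solves
$$
dw=(Lw+Lh-\Delta h)\,dt+N_k(w+h)\,dW^k,\qquad w(0)=0 .
$$
Formula (1.3) with $u=u^h$ defines $\Lambda_mh(\cdot,v)\in\mathbb L^2(\mathbb R)$, and this depends continuously on $h$. Lemma A.1 shows that equality of the DtN maps extends to these inputs.

**Proposition 2.1.** *Let $m=\widetilde m$ outside $\Omega$ and $\Lambda_m=\Lambda_{\widetilde m}$ up to $\tau$. Let $O\Supset\Omega$, and let $u,\widetilde u\in\mathbb L^2(H_0^1(O))$ solve the homogeneous equations of the two media with the same value $u_0$ at time $s$. If $u_0=0$ in $\Omega$, then almost surely*
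$$
u(t)=\widetilde u(t)\quad\text{in }O\setminus\Omega,\qquad s\le t\le\tau .
$$

*Proof.* Extend $u$ by zero to $t<s$. Let $w\in\mathbb L^2(H_0^1(\Omega))$ solve
$$dw=(\Delta w+Lu-\Delta u)\,dt+N_ku\,dW^k,\qquad w(0)=0.$$
Then $h=u|_\Omega-w$ is a predictable element of $L^2(\mathbb P;\mathcal K)$ that vanishes for $t<s$, and $u=u^h$ in $\Omega$.

Define $U=\widetilde u^{\,h}$ in $\Omega$ and $U=u$ in $O\setminus\Omega$. The traces on $\Gamma$ agree, so $U\in\mathbb L^2(H_0^1(O))$. For $v\in C_0^\infty(O)$ the contributions of $O\setminus\Omega$ cancel, and Lemma A.1 gives
$$
\mathcal R_{\widetilde m}(U,v)-\mathcal R_m(u,v)=\Lambda_{\widetilde m}h(\cdot,v)-\Lambda_mh(\cdot,v)=0\quad\text{a.e. on }\{s<t<\tau\}.
$$
Thus $U$ solves the equation of $\widetilde m$ before $\tau$, with initial value $u_0$. By uniqueness, $U=\widetilde u$ there. The assertion follows for a.e. $t$, and then for all $t\in[s,\tau]$ by continuity. $\square$

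## 3. A Carleman inequality with a random weight

From now on we assume (H) and fix a stopping time $\tau$. Put $p=n+10$. We call $s\in(0,T)$ *regular* if the assumptions on the media hold almost surely at time $s$ and if, for both media,
$$
\lim_{h\downarrow0}\frac1h\int_s^{s+h}\mathbb E\Big(\|(G,\sigma,B)(t)-(G,\sigma,B)(s)\|^2_{C^p(\overline\Omega_1)}+\|(a,b)(t)-(a,b)(s)\|^2_{L^2(\Omega_1)}\Big)dt=0. \tag{3.1}
$$
By Lebesgue's differentiation theorem for Bochner integrals, almost every $s$ is regular.

Fix a regular $s$, a point $x_0\in\partial\Omega_1$ and a number $K>0$. Fix also a smooth domain $O$ with $\Omega\Subset O\Subset\Omega_1$, and $\kappa\in C_0^\infty(\Omega_1)$ equal to $1$ near $\overline O$. The function
$$r=-d_{g(s)}(x_0,\cdot)$$
is $\mathcal F_s$-measurable and smooth in $\Omega_1$, and it satisfies $G(s)\nabla r\cdot\nabla r=1$. Set $X_0=2\kappa G(s)\nabla r$, and let $\Theta_\theta$ be the flow of $-X_0$. As long as it stays in $O$, the curve $\theta\mapsto\Theta_\theta y$ follows the geodesic from $x_0$ through $y$ at speed $2$.

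Objects attached to $\widetilde m$ carry a tilde. Fix an event $E\in\mathcal F_s$, contained in $\{\tau>s\}$, on which $r$ and $\widetilde r$ are bounded in $C^p(\operatorname{supp}\kappa)$ by a deterministic constant. In the estimates below, $\mathbb P$ and $\mathbb E$ are restricted to $E$. Constants may depend on all these data, but not on the small parameter $\varepsilon$. We use the fast time $\theta\in[0,K]$ and the Brownian motions $Z^k$ given by
$$
t=s+\varepsilon\theta,\qquad Z^k(\theta)=\varepsilon^{-1/2}\big(W^k(s+\varepsilon\theta)-W^k(s)\big).
$$
A coefficient written without a time argument is evaluated at $s+\varepsilon\theta$.

**Lemma 3.1.** *There exist an adapted function $S_0$ on $\Omega_1\times[0,K]$, an adapted vector field $X$ supported in $\operatorname{supp}\kappa$, and a stopping time $\vartheta_0\le K$ with $\mathbb P(\vartheta_0<K)\to0$ as $\varepsilon\to0$, such that $S_0(\cdot,0)=r$ and*
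$$
\partial_\theta S_0=G\nabla S_0\cdot\nabla S_0,\qquad X=2G\nabla S_0\qquad\text{in }O\times(0,\vartheta_0). \tag{3.2}
$$
*Let $\Xi_\theta$ be the flow of $-X$. Then $\nabla S_0$, $X$ and $\Xi_\theta^{\pm1}$ are uniformly bounded in $C^{p-3}(\operatorname{supp}\kappa)$, and*
$$
\mathbb E\Big[\sup_\theta\big(\|S_0-r-\theta\|_{C^1}^2+\|\Xi_\theta-\Theta_\theta\|_{C^0}^2\big)+\int_0^K\|X-X_0\|_{C^1}^2d\theta\Big]\to0. \tag{3.3}
$$

*Proof.* Let $\eta_0>0$ be a small constant, chosen below to be the same for both media. Let $\vartheta_0$ be the first time at which
$$\eta(\theta)=\int_0^\theta\|G(s+\varepsilon\theta')-G(s)\|_{C^p(\overline\Omega_1)}\,d\theta'$$
reaches $\eta_0$, or $K$ if this does not happen. By (3.1), $\mathbb E\,\eta(K)^2\to0$, and so $\mathbb P(\vartheta_0<K)\to0$. Set $G_*=G$ before $\vartheta_0$ and $G_*=G(s)$ afterwards, and define
$$
H(x,\theta,\xi)=\kappa\big(G_*(\nabla r+\xi)\cdot(\nabla r+\xi)-1\big).
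$$
For each sample, consider the Carathéodory system
$$\dot x=-\partial_\xi H,\qquad \dot\xi=\partial_xH,\qquad (x,\xi)(0)=(y,0).$$
If $G_*$ is replaced by $G(s)$, the Hamiltonian vanishes identically at $\xi=0$, and the solution is $(\Theta_\theta y,0)$. On $\{|\xi|\le1\}$ the two Hamiltonian vector fields are bounded in $C^{p-2}$, and they differ by at most $C\eta(\vartheta_0)$ in $L^1(0,K;C^{p-2})$. Apply Gronwall's lemma to the system and to its derivatives in $y$. For small $\eta_0$, the solution $(\Xi_\theta y,\xi_\theta(y))$ exists on $[0,K]$ and satisfies
$$
\|\Xi_\theta-\Theta_\theta\|_{C^{p-3}}+\|\xi_\theta\|_{C^{p-3}}\le C\eta(\vartheta_0)\le C\eta_0 .
$$
After decreasing $\eta_0$, each $\Xi_\theta$ is a diffeomorphism of $\mathbb R^n$ whose inverse obeys uniform bounds.

The method of characteristics now gives the solution of
$$\partial_\theta S=H(x,\theta,\nabla S),\qquad S(\cdot,0)=0.$$
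Its value at $\Xi_\theta y$ is the integral of $H-\xi\cdot\partial_\xi H$ along the characteristic, and $\nabla S(\Xi_\theta y,\theta)=\xi_\theta(y)$. Hence $\|S\|_{C^{p-2}}\le C\eta(\vartheta_0)$. The fields $S_0=r+\theta+S$ and $X=2\kappa G_*\nabla S_0$ have the required properties. They are adapted because, at time $\theta$, they depend only on the restriction of $G$ to $[s,s+\varepsilon\theta]$. $\square$

We define two correctors on $\mathbb R^n\times[0,K]$ by
$$
S_1(\Xi_\theta y,\theta)=\int_0^\theta\kappa\,\sigma_k\cdot\nabla S_0\,dZ^k, \tag{3.4}
$$
$$
S_2(\Xi_\theta y,\theta)=\int_0^\theta\kappa\big(G\nabla S_1\cdot\nabla S_1+PS_0\big)d\theta'+\int_0^\theta\kappa\,\sigma_k\cdot\nabla S_1\,dZ^k, \tag{3.5}
$$
where the integrands are evaluated at $(\Xi_{\theta'}y,\theta')$. We apply the Burkholder–Davis–Gundy inequality to (3.4) in $H^{p-3}$, and then to (3.5) in $H^{p-4}$. The latter space is an algebra embedded in $C^2$. It follows that $S_1$ and $S_2$ have continuous paths in $C^2$ and that
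$$
\mathbb E\sup_\theta\big(\|S_1\|_{C^2}+\|S_2\|_{C^2}\big)\le C. \tag{3.6}
$$
The flow $\Xi_\theta$ is absolutely continuous in $\theta$. The Itô–Wentzell formula [Ku] therefore gives, in $O$,
$$
\begin{aligned}
dS_1&=X\cdot\nabla S_1\,d\theta+\sigma_k\cdot\nabla S_0\,dZ^k,\\
dS_2&=\big(X\cdot\nabla S_2+G\nabla S_1\cdot\nabla S_1+PS_0\big)d\theta+\sigma_k\cdot\nabla S_1\,dZ^k .
\end{aligned}\tag{3.7}
$$

Our weight is
$$
\Phi=\varepsilon^{-1}S_0+\varepsilon^{-1/2}S_1+S_2 .
$$
It does not involve $a$ or $b$. For $M\geq1$, let $\vartheta$ be the minimum of $\vartheta_0$, $\widetilde\vartheta_0$, $(\tau-s)/\varepsilon$, and the first time at which one of $S_1,S_2,\widetilde S_1,\widetilde S_2$ has $C^2$ norm $M$. Since $E\subset\{\tau>s\}$, estimate (3.6) yields
$$
\limsup_{\varepsilon\to0}\mathbb P(\vartheta<K)\le C/M, \tag{3.8}
$$
with $C$ independent of $M$. Consequently, a quantity tends to zero in probability as soon as it does so on $\{\vartheta=K\}$ for each fixed $M$. We use this remark without further mention.

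We next compute the conjugated operators in $O$ for $\theta<\vartheta$. In the notation of Lemma 2.1, equations (3.2) and (3.7) read
$$
\nu_k=\sigma_k\cdot\nabla(\Phi-S_2),\qquad
\varepsilon\mu=\varepsilon^{-1}G\nabla S_0\cdot\nabla S_0+X\cdot\nabla(\varepsilon^{-1/2}S_1+S_2)+G\nabla S_1\cdot\nabla S_1+PS_0 .
$$
Thus $e_k=\sigma_k\cdot\nabla S_2$, and the terms of orders $\varepsilon^{-1}$, $\varepsilon^{-1/2}$ and $1$ cancel in $\varepsilon(P\Phi+G\nabla\Phi\cdot\nabla\Phi-\mu)$. We obtain
$$
\begin{aligned}
\varepsilon L^\Phi v&=\varepsilon\operatorname{div}(A\nabla v)+(X+\varepsilon^{1/2}Y+\varepsilon Y')\cdot\nabla v+\varepsilon^{1/2}qv,\\
N_k^\Phi v&=\sigma_k\cdot\nabla v+q_kv,
\end{aligned}\tag{3.9}
$$
where $Y=2G\nabla S_1$, $Y'=2G\nabla S_2+\beta+e_k\sigma_k$, $q_k=b_k+e_k$ and
$$
q=PS_1+2G\nabla S_1\cdot\nabla S_2+\varepsilon^{1/2}\big(PS_2+G\nabla S_2\cdot\nabla S_2+a+b_ke_k+\tfrac12|e|^2\big).
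$$
The fields $X,Y$ are bounded in $C^1$, and $Y',q,(q_k)$ are bounded, by a constant $C_M$.

Write $\|\cdot\|$ for the norm of $L^2(O)$, and set
$$
\|v\|_*^2=\sup_{0\le\theta\le K}\mathbb E\|v(\theta\wedge\vartheta)\|^2+\varepsilon\,\mathbb E\int_0^\vartheta\|\nabla v\|^2d\theta .
$$
We state the Carleman inequality in its conjugated form.

**Theorem 3.1.** *Let $v\in\mathbb L^2(H_0^1(O))$ satisfy, on $[0,\vartheta]$,*
$$
dv=(\varepsilon L^\Phi v+F)\,d\theta+(\varepsilon^{1/2}N_k^\Phi v+F_k)\,dZ^k. \tag{3.10}
$$
*Then, with $C_M$ independent of $\varepsilon$,*
$$
\|v\|_*^2\le C_M\,\mathbb E\Big(\|v(0)\|^2+\int_0^\vartheta\Big(\|F\|^2+\sum_k\|F_k\|^2\Big)d\theta\Big).
$$

*Proof.* Put $h_k=\varepsilon^{1/2}q_kv+F_k$. We use Itô's formula, (3.9), and the identity $2A-\sigma_k\otimes\sigma_k=2G$. The drift of $\|v\|^2$ is the integral over $O$ of
$$
\begin{aligned}
&-2\varepsilon G\nabla v\cdot\nabla v-v^2\operatorname{div}(X+\varepsilon^{1/2}Y)+2\varepsilon vY'\cdot\nabla v\\
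&\qquad+2\varepsilon^{1/2}qv^2+2Fv+2\varepsilon^{1/2}h_k\sigma_k\cdot\nabla v+|h|^2 .
\end{aligned}
$$
By Young's inequality, this drift is at most
$$
-c_0\varepsilon\|\nabla v\|^2+C_M\Big(\|v\|^2+\|F\|^2+\sum_k\|F_k\|^2\Big).
$$
We integrate up to $\theta\wedge\vartheta$, take expectations, and apply Gronwall's lemma. $\square$

## 4. Exponential solutions concentrated near a geodesic

The metrics $g(s)$ and $\widetilde g(s)$ agree outside $\Omega$ and are uniformly equivalent to the Euclidean metric. Hence there is a deterministic $\delta_0>0$ such that $r=\widetilde r$ on $\{x\in\Omega_1;\ |x-x_0|<\delta_0\}$.

A *beam* is a deterministic collection $(x_0,K,O,\kappa,\chi)$. Its first four elements are as in Section 3, and $0\le\chi\in C_0^\infty(O)$ is supported in $\{|x-x_0|<\delta_0\}$. The beam is *admissible* for $g(s)$ if the following two conditions hold for each $y\in\operatorname{supp}\chi$:

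- the segment $\{\Theta_\theta y;\ 0\le\theta\le K\}$ lies in $O$;
- the maximal geodesic from $x_0$ through $y$ meets $\overline\Omega$ only at interior points of this segment.

In particular, $\operatorname{supp}\chi$ and $\Theta_K(\operatorname{supp}\chi)$ are then disjoint from $\overline\Omega$. Admissibility is an open condition on the simple metric, so it defines an event of $\mathcal F_s$.

Fix a beam that is admissible for $g(s)$ on $E$. Let $u,\widetilde u\in\mathbb L^2(H^1_0(O))$ solve the equations of the two media with
$$
u(s)=\widetilde u(s)=\mathbf 1_E\,e^{r/\varepsilon}\chi=\mathbf 1_E\,e^{\widetilde r/\varepsilon}\chi .
$$
In the fast time, write $u=e^\Phi V$ and $\widetilde u=e^{\widetilde\Phi}\widetilde V$. Define $V_0$ by $V_0(\Theta_\theta y,\theta)=\chi(y)$. Then $\partial_\theta V_0=X_0\cdot\nabla V_0$, and $V_0(\cdot,\theta)$ has compact support in $O$.

**Theorem 4.1.** *For each $M$, we have $\|\widetilde V\|_*\le C_M$, and $\|V-V_0\|_*\to0$ as $\varepsilon\to0$. If $\widetilde g(s)=g(s)$ on $E$, then also $\|\widetilde V-V_0\|_*\to0$.*

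*Proof.* By Lemma 2.1, $V$ and $\widetilde V$ solve their respective equations (3.10) without sources, with initial value $\chi$. The bound on $\widetilde V$ follows from Theorem 3.1 applied to $\widetilde m$.

The difference $V-V_0$ starts from zero and solves (3.10) with
$$
F=\varepsilon L^\Phi V_0-X_0\cdot\nabla V_0,\qquad F_k=\varepsilon^{1/2}N_k^\Phi V_0 .
$$
Since $V_0$ is bounded in $C^2$, (3.9) gives
$$
\|F\|^2+\sum_k\|F_k\|^2\le C_M\big(\|X-X_0\|_{C^0}^2+\varepsilon\big).
$$
Theorem 3.1 and (3.3) now show that $\|V-V_0\|_*\to0$. If the two metrics agree at time $s$, the same argument applies to $\widetilde V$. $\square$

## 5. Proof of Theorems 1.1 and 1.2

We need three classical facts of integral geometry. The book [PSU] is a general reference.

**Theorem 5.1** ([MR, Mu, AR, SU])**.** *Let $(\overline\Omega_1,g)$ be simple.*

*(a) A simple metric that is conformal to $g$ and has the same boundary distances is equal to $g$.*

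*(b) A smooth $1$-form whose integral along every maximal geodesic vanishes is the differential of a smooth function vanishing on $\partial\Omega_1$.*

*(c) A bounded measurable function with compact support in $\Omega_1$, whose integral along almost every maximal geodesic vanishes, is zero almost everywhere.*

Statement (c) reduces to the smooth case because the normal operator of the ray transform is elliptic [SU].

*Proof of Theorem 1.1.* Fix a regular time $s$. We use the countable family of beams given by Lemma B.1, whose base points lie in a dense subset $\mathcal X$ of $\partial\Omega_1$. For each of these beams and each integer $j$, consider the event $E$ on which $\tau>s$, the beam is admissible for $g(s)$, and the norms of $r,\widetilde r$ in $C^p(\operatorname{supp}\kappa)$ are at most $j$. There are countably many such events. A property that holds almost surely on each of them therefore holds, almost surely on $\{\tau>s\}$, for all admissible beams of the family at once.

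Proposition 2.1 gives
$$
e^{\Phi}V=e^{\widetilde\Phi}\widetilde V\qquad\text{in }O\setminus\Omega,\quad 0\le\theta\le\vartheta. \tag{5.1}
$$
Each step below is carried out for all regular $s$ before the next one begins. Its conclusion is then available a.e. on $\{t<\tau\}$.

**Step 1: the diffusivity.** By (3.3) and (3.6),
$$\varepsilon\Phi(\cdot,K)\to r+K,\qquad \varepsilon\widetilde\Phi(\cdot,K)\to\widetilde r+K,$$
uniformly on $O$ and in probability. For $\delta>0$, let $U_\delta=\{x\in O\setminus\overline\Omega;\ r-\widetilde r>\delta\}$. On $\{\vartheta=K\}$, outside an event whose probability tends to zero, (5.1) implies
$$
|V(\cdot,K)|\le e^{-\delta/(2\varepsilon)}|\widetilde V(\cdot,K)|\quad\text{in }U_\delta .
$$
Theorem 4.1 then shows that $V_0(\cdot,K)=0$ on $U_\delta$ almost surely. Since $\delta$ is arbitrary,
$$
d_{\widetilde g(s)}(x_0,x)\le d_{g(s)}(x_0,x),\qquad x\in\Theta_K\{\chi>0\}.
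$$
By Lemma B.1, such pairs $(x_0,x)$ approach every pair of distinct points of $\partial\Omega_1$. Hence $d_{\widetilde g(s)}\le d_{g(s)}$ on $\partial\Omega_1\times\partial\Omega_1$. Exchanging the two media proves (i).

From now on we make the assumption of (ii). Theorem 5.1(a) gives $G=\widetilde G$ a.e. on $\{t<\tau\}$, and $g(s)=\widetilde g(s)$ on $E$. Therefore $S_0=\widetilde S_0$ and $\Xi=\widetilde\Xi$ up to $\vartheta$. By Theorem 4.1, both $V(\cdot,K)$ and $\widetilde V(\cdot,K)$ converge to $V_0(\cdot,K)$ in $L^2(O)$, in probability. We deduce from (5.1) that
$$
(\Phi-\widetilde\Phi)(\Theta_Ky,K)\to0\quad\text{in measure on }\{\chi>0\}\times E. \tag{5.2}
$$

**Step 2: the transport noise.** We multiply (5.2) by $\varepsilon^{1/2}$ and use (3.6). This shows that $(S_1-\widetilde S_1)(\Theta_Ky,K)\to0$ in measure. By (3.3) and (3.6), we may replace $\Theta_K$ by $\Xi_K$. In view of (3.4),
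$$
I_\varepsilon(y)=\int_0^K\big(\kappa(\sigma_k-\widetilde\sigma_k)\cdot\nabla S_0\big)(\Xi_\theta y,\theta)\,dZ^k\to0
$$
in measure on $\{\chi>0\}\times E$. The integrand is uniformly bounded, so $\mathbb E|I_\varepsilon(y)|^4\le C$ and the convergence holds in $L^2$. Itô's isometry, together with (3.1) and (3.3), yields
$$
\mathbb E\int_{\{\chi>0\}}\int_0^K\sum_k\big|(\sigma_k-\widetilde\sigma_k)(s)\cdot\nabla r\big|^2(\Theta_\theta y)\,d\theta\,dy=0 .
$$
Along a unit speed geodesic $\gamma$ issued from $x_0$, we have $\nabla r=-g(s)\dot\gamma$. By continuity and Lemma B.1, $(\sigma_k-\widetilde\sigma_k)(s)$ is thus $g(s)$-orthogonal to every geodesic issued from $\mathcal X$. The tangent vectors of these geodesics are dense in the unit sphere bundle. Hence $\sigma(s)=\widetilde\sigma(s)$ almost surely on $\{\tau>s\}$.

**Step 3: the drift.** We now have $S_1=\widetilde S_1$ and $P-\widetilde P=(B-\widetilde B)\cdot\nabla$ up to $\vartheta$. On $\{\vartheta=K\}$, it follows that $\Phi-\widetilde\Phi=S_2-\widetilde S_2$, and (3.5) gives
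$$
(S_2-\widetilde S_2)(\Xi_Ky,K)=\int_0^K\big(\kappa(B-\widetilde B)\cdot\nabla S_0\big)(\Xi_\theta y,\theta)\,d\theta .
$$
We pass to the limit using (5.2), (3.1), (3.3) and (3.6). This gives
$$
\int_0^K\big((B-\widetilde B)(s)\cdot\nabla r\big)(\Theta_\theta y)\,d\theta=0
$$
for almost every $y\in\{\chi>0\}$, and hence for all such $y$ by continuity.

The field $\widetilde B-B$ vanishes outside $\Omega$. By admissibility, the $1$-form $G^{-1}(\widetilde B-B)(s)\cdot dx$ has zero integral along every maximal geodesic issued from $\mathcal X$. By continuity, the same is true for every maximal geodesic. Theorem 5.1(b) shows that this form equals $2\,d\varphi$, with $\varphi=0$ on $\partial\Omega_1$. Extended by zero, $\varphi$ is smooth on $\mathbb R^n$ and locally constant on the connected set $\mathbb R^n\setminus\overline\Omega$. It therefore vanishes outside $\Omega$. This proves (ii).

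Under the assumption of (iii), we have $\operatorname{div}(G\nabla\varphi)=0$. Multiplying by $\varphi$ and integrating, we find $\varphi=0$. Hence $B=\widetilde B$ a.e. on $\{t<\tau\}$, and $\Phi=\widetilde\Phi$ up to $\vartheta$.

**Step 4: the multiplicative noise.** Write $\hat a=a-\widetilde a$ and $\hat b=b-\widetilde b$. By (5.1), $w=V-\widetilde V$ vanishes outside $\Omega$ up to $\vartheta$. It starts from zero and solves (3.10) with
$$
F=\varepsilon\big(\hat b_k\sigma_k\cdot\nabla\widetilde V+(\hat a+\hat b_ke_k)\widetilde V\big),\qquad F_k=\varepsilon^{1/2}\hat b_k\widetilde V. \tag{5.3}
$$
Given a polynomial $\zeta$ with rational coefficients, define $z$ by
$$
z(\Theta_\theta y,\theta)\det\partial_y\Theta_\theta(y)=\chi(y)\zeta(y).
$$
Then $\partial_\theta z=\operatorname{div}(X_0z)$. The function $z(\cdot,\theta)$ is bounded in $C^2$ and compactly supported in $O$, and $z(\cdot,K)=0$ in $\Omega$. The product rule and (3.9) give
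$$
\int_O(wz)(\cdot,\vartheta)\,dx=\int_0^\vartheta\!\!\int_OFz\,dx\,d\theta+\int_0^\vartheta\!\!\int_OF_kz\,dx\,dZ^k+R, \tag{5.4}
$$
where
$$
\begin{aligned}
R={}&\int_0^\vartheta\!\!\int_O\Big(-w\operatorname{div}\big((X-X_0+\varepsilon^{1/2}Y)z\big)+\varepsilon^{1/2}qwz+\varepsilon(zY'-A\nabla z)\cdot\nabla w\Big)dx\,d\theta\\
&+\varepsilon^{1/2}\int_0^\vartheta\!\!\int_Ow\big(q_kz-\operatorname{div}(\sigma_kz)\big)dx\,dZ^k .
\end{aligned}
$$
The left-hand side of (5.4) vanishes on $\{\vartheta=K\}$. For fixed $M$, the Cauchy–Schwarz inequality, Itô's isometry and (3.3) yield
$$
\mathbb E|R|\le C_M\Big(\varepsilon+\mathbb E\int_0^K\|X-X_0\|_{C^1}^2d\theta\Big)^{1/2}\|w\|_*=o(1)\,\|w\|_* . \tag{5.5}
$$

Since $\|\widetilde V-V_0\|_*\to0$, we have $\varepsilon\,\mathbb E\int_0^\vartheta\|\nabla\widetilde V\|^2d\theta\to0$. Therefore $\mathbb E\int_0^\vartheta\|F\|^2d\theta=o(\varepsilon)$, and Theorem 3.1 gives $\|w\|_*\le C_M\varepsilon^{1/2}$. We divide (5.4) by $\varepsilon^{1/2}$ and use Theorem 4.1 to replace $\widetilde V$ by $V_0$. We obtain
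$$
J_\varepsilon=\int_0^K\!\!\int_O\hat b_kV_0z\,dx\,dZ^k\to0\quad\text{in probability}.
$$
As in Step 2, the fourth moments are bounded, so $\mathbb E J_\varepsilon^2\to0$. Itô's isometry, (3.1) and the change of variables $x=\Theta_\theta y$ give
$$
\mathbb E\int_0^K\Big|\int\hat b(\Theta_\theta y,s)\,\chi(y)^2\zeta(y)\,dy\Big|^2d\theta=0 .
$$
Since $\zeta$ is arbitrary, $\hat b(\cdot,s)$ vanishes almost everywhere on $\Theta_\theta\{\chi>0\}$ for almost every $\theta$. By Lemma B.1, these open sets cover $\Omega$ as $\theta$ and the beam vary. Hence $b=\widetilde b$ a.e. on $\{t<\tau\}$.

**Step 5: the potential.** The sources (5.3) now reduce to $F=\varepsilon\hat a\widetilde V$ and $F_k=0$, so that $\|w\|_*\le C_M\varepsilon$. We divide (5.4) by $\varepsilon$ and pass to the limit, using (5.5), Theorem 4.1 and (3.1). Almost surely on $E$, and for every $\zeta$,
$$
\int\chi(y)^2\zeta(y)\int_0^K\hat a(\Theta_\theta y,s)\,d\theta\,dy=0 .
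$$
The inner integral therefore vanishes for almost every $y\in\{\chi>0\}$. By admissibility and Lemma B.1, for each $x_0\in\mathcal X$ the function $\hat a(\cdot,s)$ has zero integral along almost every geodesic issued from $x_0$.

In geodesic polar coordinates centred at $x_0$, this property is equivalent to
$$
\int_\Omega\hat a(x,s)\,\psi\big(\omega(x_0,x)\big)J(x_0,x)\,dx=0\quad\text{for all }\psi\in C(\mathbb R^n).
$$
Here $\omega(x_0,x)$ is the initial unit velocity of the geodesic from $x_0$ to $x$, and $J$ is the Jacobian of the change of coordinates. Both are continuous on $\partial\Omega_1\times\overline\Omega$, so the property extends to every $x_0\in\partial\Omega_1$. Theorem 5.1(c) gives $\hat a(\cdot,s)=0$. This proves (iii). $\square$

*Proof of Theorem 1.2.* Sufficiency is contained in Lemma 2.1.

Conversely, let the two DtN maps agree up to $T$. Theorem 1.1(ii) gives $G=\widetilde G$, $\sigma=\widetilde\sigma$ and $G^{-1}(\widetilde B-B)=2\nabla\varphi$, where $\varphi$ vanishes outside $\Omega$. For a fixed unit vector $\omega$, we have
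$$
\varphi(x,t)=-\frac12\int_0^\infty\omega\cdot\big(G^{-1}(\widetilde B-B)\big)(x+\lambda\omega,t)\,d\lambda .
$$
The integrand comes from a smooth Itô field that vanishes outside $\Omega$. By uniqueness of the semimartingale decomposition, its drift and noise coefficients vanish there as well. The stochastic Fubini theorem then shows that $\varphi$ is a gauge.

The media $m^\varphi$ and $\widetilde m$ satisfy (H) and have the same diffusivity and the same drift. By Lemma 2.1 they also have the same DtN map. Theorem 1.1(iii) gives $\widetilde m=m^\varphi$. $\square$

## 6. Determining the nonlinear terms of a semilinear equation

Linearizing a semilinear stochastic equation produces random coefficients that are rough in time, even when the nonlinear terms are deterministic. Theorem 1.1 applies to such coefficients.

We consider the problem
$$
\begin{cases}du=\big(\operatorname{div}(G\nabla u)+a(x,t,u)\big)dt+b_k(x,t,u)\,dW^k&\text{in }Q,\\ u(\cdot,0)=0,\\ u|_\Sigma=f.\end{cases}\tag{6.1}
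$$
We assume that $a$ and $b$ are predictable and vanish at $u=0$. We also assume that they are of class $C^1$ in $u$, with values in $\mathbb R$ and $\ell^2$ respectively, and that $\partial_ua$ and $\partial_ub$ are bounded by a deterministic constant.

By [KR], (6.1) has a unique variational solution for each $f\in\mathcal D$, which we again denote by $u_f$. The nonlinear DtN map $\mathcal N$ is given by (1.3) with $A=G$ and $\beta=0$, the terms $au$ and $N_ku$ being replaced by $a(\cdot,u)$ and $b_k(\cdot,u)$.

**Theorem 6.1.** *Let $(G,a,b)$ and $(\widetilde G,\widetilde a,\widetilde b)$ be as above. Assume that $G$ and $\widetilde G$ are scalar and that $(G,0,0,0,0)$ and $(\widetilde G,0,0,0,0)$ are media satisfying (H). If $\mathcal N=\widetilde{\mathcal N}$, then $G=\widetilde G$ and, for every $f\in\mathcal D$,*
$$
u_f=\widetilde u_f,\qquad a(\cdot,u_f)=\widetilde a(\cdot,u_f),\qquad b(\cdot,u_f)=\widetilde b(\cdot,u_f)\quad\text{almost everywhere}.
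$$
*In particular, if the nonlinear terms are deterministic functions of $u$ alone, then $a=\widetilde a$ and $b=\widetilde b$ on $\mathbb R$.*

*Proof.* Let $f,h\in\mathcal D$ and $\lambda\neq0$. The quotient $(u_{f+\lambda h}-u_f)/\lambda$ solves (1.1) with input $h$ for the medium $(G,0,0,a_\lambda,b_\lambda)$, where
$$
(a_\lambda,b_\lambda)=\int_0^1\partial_u(a,b)\big(\cdot,u_f+\theta(u_{f+\lambda h}-u_f)\big)\,d\theta
$$
is extended by zero outside $\Omega$. These coefficients are uniformly bounded, so $u_{f+\lambda h}\to u_f$ in $\mathbb L^2(H^1(\Omega))$ as $\lambda\to0$. Hence $(a_\lambda,b_\lambda)$ converges in measure to $\partial_u(a,b)(\cdot,u_f)$.

By the energy estimate and dominated convergence, the quotient converges in $\mathbb L^2(H^1(\Omega))$ to the solution with input $h$ for the medium
$$
m_f=\big(G,0,0,\partial_ua(\cdot,u_f),\partial_ub(\cdot,u_f)\big).
$$
The derivative of $\mathcal N$ at $f$ in the direction $h$ is therefore $\Lambda_{m_f}h$. Thus $\Lambda_{m_f}=\Lambda_{\widetilde m_f}$, and Theorem 1.1(iii) gives $m_f=\widetilde m_f$ for every $f$.

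It follows that $\lambda\mapsto u_{\lambda f}-\widetilde u_{\lambda f}$ has zero derivative. It vanishes at $\lambda=0$, so $u_f=\widetilde u_f$. Subtracting the two equations and using uniqueness of the semimartingale decomposition, we obtain the identities for $a$ and $b$.

Finally, let the nonlinear terms depend only on $u$. Given $c\in\mathbb R$, choose $f\in\mathcal D$ equal to $c$ on $\Gamma\times(T/2,T)$. For every $\delta>0$, the function $(\delta-|u_f-c|)_+$ has a nonzero trace. Hence the set $\{|u_f-c|<\delta\}$ has positive measure. By continuity, $a(c)=\widetilde a(c)$ and $b(c)=\widetilde b(c)$. $\square$

## Appendix A

**Lemma A.1.** *Let $\Lambda_m=\Lambda_{\widetilde m}$ up to $\tau$. Then $\Lambda_mh(\cdot,v)=\Lambda_{\widetilde m}h(\cdot,v)$ a.e. on $\{t<\tau\}$, for every predictable $h\in L^2(\mathbb P;\mathcal K)$ and every $v\in C^\infty(\overline\Omega)$.*

*Proof.* The inputs $h$ for which the conclusion holds form a closed subspace $\mathcal H$.

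For $s\in[0,T)$, let $\mathcal C_s$ be the separable Banach space of functions in $C^1([0,T];H^1(\Omega))$ that vanish on $[0,s]$. The subspace $\mathcal D\cap\mathcal C_s$ is dense in it. Solving the Dirichlet problem for the heat equation defines a bounded operator $\Pi:\mathcal C_0\to\mathcal K$, with $\Pi f=f$ on $\Sigma$.

Let $f\in\mathcal D\cap\mathcal C_s$ and $E\in\mathcal F_s$. The solution $u_f$ vanishes before $s$, and $\mathbf 1_E$ commutes with stochastic integrals over $(s,T)$. By uniqueness, the solution with input $\mathbf 1_E\Pi f$ is $\mathbf 1_Eu_f$, so $\mathbf 1_E\Pi f\in\mathcal H$. By linearity and density, $\Pi f\in\mathcal H$ for every $\mathcal F_s$-measurable $f\in L^2(\mathbb P;\mathcal C_s)$.

Now let $h$ be arbitrary. Let $h_\delta$ be its convolution in time with a mollifier supported in $(\delta,2\delta)$. Then $h_\delta\to h$ in $L^2(\mathbb P;\mathcal K)$, and $h_\delta=\Pi h_\delta$. Moreover, $h_\delta$ vanishes for $t\le\delta$, and $h_\delta(t)$ is $\mathcal F_{t-\delta}$-measurable for $t\geq\delta$.

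Choose a finite smooth partition of unity $(\psi_i)$ on $[\delta,T]$, with $\operatorname{supp}\psi_i\subset[s_i,s_i+\delta]$ and $s_i\in[0,T)$. Each $\psi_ih_\delta$ is an $\mathcal F_{s_i}$-measurable element of $L^2(\mathbb P;\mathcal C_{s_i})$. Hence $h_\delta=\sum_i\Pi(\psi_ih_\delta)\in\mathcal H$. Letting $\delta\to0$ gives $h\in\mathcal H$. $\square$

## Appendix B

**Lemma B.1.** *Let $\mathcal X$ be a countable dense subset of $\partial\Omega_1$. There is a countable family of beams with the following property. Let $g$ be a simple metric on $\overline\Omega_1$, let $\gamma:[0,l]\to\overline\Omega_1$ be a maximal unit speed geodesic with $l>0$ and $\gamma(0)\in\mathcal X$, and let $\delta>0$. Then some beam of the family is admissible for $g$ and satisfies, for some $\alpha\in(0,\delta)$,*
$$
x_0=\gamma(0),\qquad \chi(\gamma(\alpha))>0,\qquad l-\delta<\alpha+2K<l .
$$

*Proof.* We take $x_0\in\mathcal X$ and $K$ rational. We take $O$ in a fixed sequence of smooth domains exhausting $\Omega_1$, with one cutoff $\kappa$ for each $O$. For each ball with rational centre and radius, we fix a smooth function $\chi\geq0$ that is positive exactly on this ball. The beams formed from these data make up a countable family.

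Given $\gamma$, choose $\alpha\in(0,\delta)$ with $|\gamma(\alpha)-x_0|<\delta_0$, and a rational $K>0$ with $l-\delta<\alpha+2K<l$. We choose them so that $\gamma([0,\alpha])$ and $\gamma([\alpha+2K,l])$ avoid $\overline\Omega$. Then choose $O$ containing $\overline\Omega$ and $\gamma([\alpha,\alpha+2K])$.

By strict convexity, $\gamma$ meets $\partial\Omega_1$ transversally. The maximal geodesic from $x_0$ through $y$, together with its length, therefore depends continuously on $y$ near $\gamma(\alpha)$. Any sufficiently small rational ball containing $\gamma(\alpha)$ gives an admissible beam. $\square$

## References

[AR] Yu. E. Anikonov and V. G. Romanov, *On uniqueness of determination of a form of first degree by its integrals along geodesics*, J. Inverse Ill-Posed Probl. **5** (1997), 487–490.

[Bu] L. Buisson, *Recovery of coefficients for a convection-diffusion equation from partial data*, arXiv:2607.13778.

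[CaK] P. Caro and Y. Kian, *Determination of convection terms and quasi-linearities appearing in diffusion equations*, arXiv:1812.08495.

[C] C. I. Cârstea, *A note on several inverse problems with generally random coefficients*, arXiv:2605.20004.

[CFKU] C. I. Cârstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, *The anisotropic Calderón problem and its linearizations from local boundary measurements*, arXiv:2612.32591.

[CK] M. Choulli and Y. Kian, *Logarithmic stability in determining the time-dependent zero order coefficient in a parabolic equation from a partial Dirichlet-to-Neumann map. Application to the determination of a nonlinear term*, J. Math. Pures Appl. **114** (2018), 235–261.

[F] A. Feizmohammadi, *An inverse boundary value problem for isotropic nonautonomous heat flows*, arXiv:2203.13742.

[FLW] X. Feng, P. Li and X. Wang, *An inverse potential problem for the stochastic diffusion equation with a multiplicative white noise*, arXiv:2302.03333.

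[I] V. Isakov, *Completeness of products of solutions and some inverse problems for PDE*, J. Differential Equations **92** (1991), 305–316.

[Ko] V. N. Kolokoltsov, *Semiclassical analysis for diffusions and stochastic processes*, Lecture Notes in Math. 1724, Springer, 2000.

[KR] N. V. Krylov and B. L. Rozovskii, *Stochastic evolution equations*, J. Soviet Math. **16** (1981), 1233–1277.

[Ku] H. Kunita, *Stochastic flows and stochastic differential equations*, Cambridge University Press, 1990.

[LLQW] Y. Li, Q. Lü, M. Qian and Y. Wang, *A geometric inverse source problem for stochastic parabolic equations*, arXiv:2608.01351.

[LP] B. Liu and A. Purohit, *Recovery of time-dependent coefficients for the convection-diffusion equation on conformally transversally anisotropic manifolds from partial data*, arXiv:2608.04970.

[L] Q. Lü, *Carleman estimate for stochastic parabolic equations and inverse stochastic parabolic problems*, Inverse Problems **28** (2012), 045008.

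[LW] Q. Lü and Y. Wang, *Inverse problems for stochastic partial differential equations*, arXiv:2411.05534.

[MPV] R. K. Mishra, A. Purohit and M. Vashisth, *Inverse problem for a time-dependent convection-diffusion equation in admissible geometries*, arXiv:2209.08780.

[Mu] R. G. Mukhometov, *On a problem of reconstructing Riemannian metrics*, Siberian Math. J. **22** (1981), 420–433.

[MR] R. G. Mukhometov and V. G. Romanov, *On the problem of finding an isotropic Riemannian metric in an $n$-dimensional space*, Dokl. Akad. Nauk SSSR **243** (1978), 41–44.

[O] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, 2026, github.com/openai/math.

[PSU] G. P. Paternain, M. Salo and G. Uhlmann, *Geometric inverse problems, with emphasis on two dimensions*, Cambridge University Press, 2023.

[SU] P. Stefanov and G. Uhlmann, *Stability estimates for the X-ray transform of tensor fields and boundary rigidity*, Duke Math. J. **123** (2004), 445–467.

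[TZ] A. Truman and H. Z. Zhao, *On stochastic diffusion equations and stochastic Burgers' equations*, J. Math. Phys. **37** (1996), 283–307.

[V] S. R. S. Varadhan, *On the behavior of the fundamental solution of the heat equation with variable coefficients*, Comm. Pure Appl. Math. **20** (1967), 431–455.

[WL] Y. Wang and Q. Lü, *Stability estimates for the inverse recovery of drift and diffusion point sources in stochastic parabolic equations*, arXiv:2609.14009.
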